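\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand\Gt{{\widetilde G}}
\newcommand\ka{{k^{\mathrm a}}}
\newcommand\ks{{k^{\mathrm s}}}
\newcommand\sm{{\mathrm{sm}}}
\newcommand\ad{{\mathrm{ad}}}
\newcommand\simc{{\mathrm{sc}}}
\newcommand\Bld{\mathscr S}
\newcommand\bX{\mathbf X}
\newcommand\R{\mathbb R}
\newcommand\Aff{\mathbb A}
\newcommand\Ga{\mathbb G_{\mathrm a}}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Isom{Isom}
\DeclareMathOperator\Lie{Lie}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
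\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[On fixed points of smooth-group actions]
{On fixed points of smooth-group actions:\\
short proofs of the theorems of Adler, Lansky, and Spice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a smooth group $\Gamma$ act on a connected, reductive group $\Gt$ over an
arbitrary field. Adler, Lansky, and Spice found general conditions under which
the largest smooth, connected subgroup of $\Gt^\Gamma$ is reductive and has the
expected spherical building. Their proof uses the Feit--Thompson theorem, part
of the classification of finite simple groups, and computations in types
$\mathsf D_4$ and $\mathsf E_6$. We replace these by a barycenter argument, and
give short proofs of all three of their main theorems, in full generality.
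\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a field $k$, and write $p\ge1$ for its characteristic exponent. Suppose that
a smooth $k$-group $\Gamma$ acts on a connected, reductive $k$-group $\Gt$, and
let $G$ be the largest smooth, connected subgroup of $\Gt^\Gamma$. One wants to
know when $G$ is reductive, and when its spherical building is the
$\Gamma$-fixed part of that of $\Gt$.

Prasad and Yu \cite[Theorem 2.1 and Proposition 3.4]{PY} settled both questions
for finite $\Gamma$ of order prime to $p$. Another line of work, beginning with
Steinberg \cite[\S8]{Ste} and continued in \cite{AL,ALRR}, concerns
\emph{quasisemisimple} actions, those that preserve a Borel--torus pair.

Adler, Lansky, and Spice \cite{ALS} proved three theorems on the subject, which
we recall in \S\ref{sec:main}. Theorems \ref{thm:one} and \ref{thm:two} treat
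actions that are quasisemisimple over $k$ and over its algebraic closure,
respectively. Theorem \ref{thm:three}, which brings the two lines of work
together, assumes only that each element of $\Gamma$, taken by itself, is
quasisemisimple and has smooth fixed points on the adjoint group. Its proof in
\cite{ALS} is an induction on normal subgroups of $\Gamma$, and the difficulty
is to show that the hypothesis survives the inductive step. For this they use
Borel--de Siebenthal theory, separate analyses of $\mathsf E_6$ and
$\mathsf D_4$, the odd-order theorem, the classification of simple groups of
order prime to $3$, and the character degrees of the Suzuki groups. They also
take the results of \cite{PY} and \cite{AL} as input.

The proof given here uses none of this, and involves no induction on $\Gamma$.
One may suppose that $\Gt$ is simple and adjoint, and that $\Gamma$ acts
faithfully. The hypothesis then forces $\Gamma^\circ$ to be a torus, and the
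Sylow $p$-subgroups of $\pi_0(\Gamma)$ to be cyclic. When such a group acts on
an affine space and each of its elements fixes a point, a barycenter yields a
common fixed point. Applied to spaces of infinitesimal lifts, this shows that
\emph{smoothness of a fixed-point scheme can be checked one element at a time}
(Proposition \ref{prop:local-global}). We use that principle twice. Applied to
$\Gt$, it shows that $\Gt^\Gamma$ is smooth. Applied to a one-parameter
degeneration of the scheme of Levi components of a $\Gamma$-stable parabolic
subgroup, it shows that some Levi component is $\Gamma$-stable. Reductivity and
the description of the building follow quickly.

Several of the ingredients are old. That vanishing of $H^1$ gives rigidity and
smoothness is an idea of Weil \cite{Wei}, developed by Richardson \cite{Ric} and
Slodowy \cite{Slo}; see also \cite[Proposition A.8.10]{CGP}. The barycenter is
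the usual restriction--corestriction argument. The existence of stable Levi
components is Serre's complete reducibility \cite{Ser}, and degeneration along a
cocharacter is a basic tool in its study \cite{BMR05}. Restriction to a Sylow
subgroup has been studied in this context in connection with a question of
K\"ulshammer \cite{Slo,BMR16,LM}. By \cite{BMR16}, it does not detect conjugacy
of homomorphisms in general. Our contribution is to observe that the smoothness
hypothesis of \cite{ALS} reduces the problem to a linear one, where restriction
loses nothing.

The paper is arranged as follows. In \S\ref{sec:notation} we list the standard
facts that we use, and in \S\ref{sec:main} we state the theorems.
In \S\ref{sec:gen} we draw the consequences of complete reducibility.
Theorem \ref{thm:one} is proved in \S\ref{sec:quass}, by Steinberg's computation
in the big cell, and Theorem \ref{thm:two} in \S\ref{sec:two}, after some linear
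algebra in \S\ref{sec:sl}. These sections shorten known arguments, whose sources
we indicate as we go. The new argument, which proves Theorem \ref{thm:three}, is
in \S\ref{sec:three}, and can be read directly after \S\ref{sec:gen}. No result
of \cite{ALS} is used anywhere.

\section{Notation and recollections}
\label{sec:notation}

Write $\ks\subseteq\ka$ for separable and algebraic closures of $k$.
A \emph{$k$-group} is an affine group scheme of finite type over $k$. Subgroups
and cocharacters are defined over $k$, and fixed points, centers, and
centralizers are scheme-theoretic.

\subsection{Smoothness}

A $k$-group $K$ has a largest smooth subgroup $K_\sm$. Its formation commutes
with base change to $\ks$, and it is the Zariski closure of $K(k)$ when $k=\ks$
\cite[Lemma C.4.1 and Remark C.4.2]{CGP}. We write $K_\sm^\circ$ for its
identity component. The group $K$ is \emph{smoothable} if
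$(K_\sm)_\ka=(K_\ka)_\sm$. Since the reduced subscheme of $(K^\circ)_\ka$ is a
smooth, connected group of dimension $\dim K$, we have
\begin{equation}
\label{eq:smoothable}
K^\circ\text{ is smoothable}
\iff \dim K_\sm=\dim K
\iff (K_\sm^\circ)_\ka=(K_\ka)_\sm^\circ .
\end{equation}

If $k=\ks$, then the $k$-points of a smooth $k$-scheme are schematically dense,
and remain so after base change. Thus, if a smooth $k$-group $\Gamma$ acts on an
affine scheme $Y$, then $Y^\Gamma=\bigcap_{\gamma\in\Gamma(k)}Y^\gamma$, and
every $\Gamma(k)$-stable closed subscheme is $\Gamma$-stable.

We use the infinitesimal criterion for smoothness in the following form.

\begin{thm}[{\cite[\S16.5 and Proposition 17.14.2]{EGA}}]
\label{thm:inf}
Suppose that $k=\ka$. A morphism $Y\to X$ of finite-type $k$-schemes is smooth
if and only if, for every finite, local $k$-algebra $R$, every proper,
one-dimensional ideal $I$, and every $x\in X(R)$, each $y\in Y(R/I)$ over $x$
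lifts to a point of $Y(R)$ over $x$. The lifts then form, functorially, a torsor
under $V\otimes_k I$, where $V$ is the tangent space to the fiber at the
$k$-point underlying $y$.
\end{thm}

\subsection{Groups and actions}

We use the basic structure theory of reductive groups \cite{Bor} freely. Recall
that tori, and hence reductive groups, split over $\ks$.

A cocharacter $\lambda$ of a $k$-group $K$ determines subgroups
$P_K(\lambda)=U_K(\lambda)\rtimes C_K(\lambda)$
\cite[\S2.1, especially Proposition 2.1.8]{CGP}. They are smooth if $K$ is, the
group $U_K(\lambda)$ is connected, and their formation commutes with passage to
a subgroup of $K$ containing the image of $\lambda$. The map
$(g,t)\mapsto\lambda(t)g\lambda(t)^{-1}$ extends to a morphism
\begin{equation}
\label{eq:gt}
P_K(\lambda)\times\Aff^1\longrightarrow P_K(\lambda),\qquad (g,t)\longmapsto g_t,
\end{equation}
which is a homomorphism in $g$, and $g\mapsto g_0$ is the projection onto
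$C_K(\lambda)$. If $K$ is connected and reductive, then $P_K(\lambda)$ is
parabolic, with unipotent radical $U_K(\lambda)$ and Levi component
$C_K(\lambda)$, and the Levi components are all conjugate under
$U_K(\lambda)(k)$. We then call $\lambda$ \emph{regular} if $C_K(\lambda)$ is a
torus.

\begin{thm}[Borel--Tits {\cite{BT}}; see {\cite[\S30.3]{Hum}}]
\label{thm:BT}
Suppose that $k=\ka$. Let $N$ be a smooth, connected, unipotent subgroup of a
connected, reductive group $H$. There is a parabolic subgroup of $H$ whose
unipotent radical contains $N$, and which is preserved by every automorphism of
$H$ that preserves $N$.
\end{thm}

The automorphism group of a split, adjoint group $H$ is a smooth $k$-group whose
identity component is $H$ and whose component group is the automorphism group of
the Dynkin diagram. It is also the automorphism group of the simply connected
cover \cite[Expos\'e XXIV, \S1]{SGA3}.

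The terminology below is that of \cite{ALS}, except for the last item, which
follows \cite{Ser}.

\begin{defn}
A \emph{reductive datum} $(\Gt,\Gamma)$ consists of a connected, reductive
$k$-group $\Gt$ and a smooth $k$-group $\Gamma$ acting on it. The datum is
\begin{enumerate}[label=(\alph*)]
\item \emph{quasisemisimple} if $\Gamma$ preserves a Borel--torus pair, that is,
a Borel subgroup of $\Gt$ together with a maximal torus in it (the same word is
used for a single automorphism);
\item \emph{exceptional} if it is quasisemisimple and, for some maximal split
torus $S$ in $G=(\Gt^\Gamma)_\sm^\circ$, some nonzero weight of $S$ on $\Lie(G)$
is twice a weight of $S$ on $\Lie(\Gt^\Gamma)$;
\item \emph{completely reducible} if every $\Gamma$-stable parabolic subgroup of
$\Gt$ has a $\Gamma$-stable Levi component.
\end{enumerate}
\end{defn}

\begin{rem}
\label{rem:factors}
\hfill
\begin{enumerate}[label=(\alph*)]
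\item Suppose that an abstract group $\Sigma$ acts on a finite product of
$k$-groups $H_j$ and permutes the factors. Projection identifies the fixed-point
group with $\prod_i H_i^{\Sigma_i}$, where $i$ runs over representatives for the
orbits and $\Sigma_i$ is the stabilizer of $H_i$.
\item Suppose that $k=\ks$. The adjoint group $\Gt_\ad$ and the simply connected
cover $\Gt_\simc$ of the derived group are the products of their almost-simple
components. In either group, choose representatives $\Gt_i$ for the
$\Gamma(k)$-orbits of components. Their stabilizers $\Gamma_i$ are open in
$\Gamma$. A parabolic subgroup, Levi component, or Borel--torus pair in $\Gt$
amounts to one such object in each component. A $\Gamma$-stable one therefore
amounts to a $\Gamma_i$-stable one in each $\Gt_i$. Hence $(\Gt,\Gamma)$ is
quasisemisimple, or completely reducible, if and only if every
$(\Gt_i,\Gamma_i)$ is.
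\end{enumerate}
\end{rem}

\subsection{Buildings}

Let $H$ be a connected, reductive $k$-group. For each maximal split torus $S$ in
$H$, consider the sphere of rays in $\bX_*(S)\otimes\R$. A ray $b$ determines a
parabolic subgroup $P_H(b)$, whose roots are those that are non-negative on $b$.
The \emph{spherical building} $\Bld(H)$ is obtained from the union of these
spheres by identifying each $b$ with its $P_H(b)(k)$-conjugates. Each sphere
injects into $\Bld(H)$, and any two points lie on a common sphere
\cite[\S2]{CLT}. An embedding of reductive groups induces an injection of
buildings, by regarding a ray for the smaller group as a ray for the larger
\cite[\S4]{CLT}. So does an extension of the ground field, since injectivity can
be tested on a sphere. We treat all of these maps as inclusions.

\section{Statements of the main theorems}
\label{sec:main}

\begin{notation}
From now on, $(\Gt,\Gamma)$ is a reductive datum over $k$, and
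$G=(\Gt^\Gamma)_\sm^\circ$.
\end{notation}

Here are the three theorems of \cite[\S3]{ALS}, in their original order.

\begin{mainthm}
\label{thm:one}
For a quasisemisimple datum $(\Gt,\Gamma)$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)},start=0]
\item The group $(\Gt^\Gamma)^\circ$ is smoothable.
\item If $p\ne2$, or if $(\Gt_\ks,\Gamma_\ks)$ is not exceptional, then
$(\Gt^\Gamma)^\circ=(Z(\Gt)^\Gamma)^\circ\cdot G$.
\item The connected group $G$ is reductive.
\item $\Bld(G)=\Bld(\Gt)\cap\Bld(\Gt_\ka)^{\Gamma(\ka)}$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}
\label{thm:two}
If $(\Gt_\ka,\Gamma_\ka)$ is quasisemisimple, then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The group $G$ has a split unipotent, normal subgroup with reductive
quotient.
\item These five conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the datum $(\Gt_\ks,\Gamma_\ks)$ is quasisemisimple;
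\item the group $(\Gt^\Gamma)^\circ$ is smoothable;
\item the group $G$ is reductive, with centralizer $C_\Gt(G)$ of multiplicative
type;
\item some torus in $G$ becomes, over $\ka$, a maximal torus in
$((\Gt^\Gamma)_\ka)_\sm^\circ$;
\item some $\Gamma_\ks$-stable maximal torus in $\Gt_\ks$ lies, over $\ka$, in a
$\Gamma_\ka$-stable Borel subgroup.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{mainthm}
\label{thm:three}
If each $\gamma\in\Gamma(\ka)$ is a quasisemisimple automorphism of $\Gt_\ka$
whose fixed-point group on $(\Gt_\ad)_\ka$ is smooth, then the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(\Gt^\Gamma)^\circ=(Z(\Gt)^\Gamma)^\circ\cdot G$.
\item The group $G$ is reductive.
\item $\Bld(G)=\Bld(\Gt)\cap\Bld(\Gt_\ka)^{\Gamma(\ka)}$.
\end{enumerate}
\end{mainthm}

\section{Generalities}
\label{sec:gen}

Until \S\ref{subsec:bldg}, we assume that $k$ is separably closed.

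\subsection{Stable Levi components}

Lemma \ref{lem:cochar} is standard.

\begin{lem}
\label{lem:cochar}
Let $L$ be a Levi component of a parabolic subgroup $P$ of $\Gt$. There is a
cocharacter $\lambda$ with $P=P_\Gt(\lambda)$ and $L=C_\Gt(\lambda)$ that is
fixed by every automorphism of $\Gt_\ka$ preserving $P_\ka$ and $L_\ka$.
In particular, $(\Gt,\Gamma)$ is quasisemisimple if and only if some cocharacter
of $G$ is regular in $\Gt$.
\end{lem}

\begin{proof}
Choose a maximal torus $T$ in $L$, and let $\lambda$ be the sum of the coroots
$\alpha^\vee$ over the roots $\alpha$ in the unipotent radical of $P$. It is
fixed by the Weyl group of $L$, hence is central in $L$. As maximal tori in
$L_\ka$ are conjugate, $\lambda$ does not depend on $T$, even over $\ka$. This
gives the invariance. Now choose a positive system of roots in $P$. A simple
root outside $L$ pairs to $2$ with the sum of all positive coroots, and
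non-positively with each positive coroot of $L$, hence positively with
$\lambda$. Thus $P=P_\Gt(\lambda)$ and $L=C_\Gt(\lambda)$.

For the last assertion, apply this to a $\Gamma$-stable Borel--torus pair.
Conversely, a regular, $\Gamma$-fixed $\lambda$ gives the $\Gamma$-stable pair
$(P_\Gt(\lambda),C_\Gt(\lambda))$.
\end{proof}

Uniqueness in the Bruhat decomposition is used in the same way as below in
\cite[\S8]{Ste} and \cite[\S7]{ALS}.

\begin{lem}
\label{lem:bruhat}
Let $\Sigma$ be a set of automorphisms of $\Gt$ that preserve a common
Borel--torus pair $(B,T)$. Every $\Sigma$-stable parabolic subgroup $P$ has a
$\Sigma$-stable Levi component.
\end{lem}

\begin{proof}
For a parabolic subgroup $Q\supseteq T$, write $U_Q^-$ for the unipotent radical
of its opposite with respect to $T$. By the Bruhat decomposition, there is a
unique pair $(Q,u)$ with $Q\supseteq T$, $u\in(B\cap U_Q^-)(k)$, and
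$P=uQu^{-1}$. By uniqueness, $\Sigma$ preserves $Q$ and fixes $u$. So it
preserves $uLu^{-1}$, where $L$ is the unique Levi component of $Q$ containing
$T$.
\end{proof}

\subsection{Fixed points}

Proposition \ref{prop:reductive} is known; see
\cite[Proposition 3.12 and \S6]{BMR05}. We give a proof that avoids geometric
invariant theory.

\begin{prop}
\label{prop:reductive}
If $k=\ka$ and $(\Gt,\Gamma)$ is completely reducible, then $G$ is reductive.
\end{prop}

\begin{proof}
The $\Gamma$-stable parabolic subgroups form a closed subset $\mathscr P$ of the
projective variety of all parabolic subgroups of $\Gt$. By complete
reducibility, each $Q\in\mathscr P$ has an opposite $Q^-\in\mathscr P$. The
parabolic subgroups opposite to $Q^-$ form an open neighborhood of $Q$, and each
is $uQu^{-1}$ for a unique $u$ in the unipotent radical of $Q^-$. If $uQu^{-1}$
is $\Gamma$-stable, then $u$ is $\Gamma$-fixed. Thus all orbits of
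$\Gt^\Gamma(k)$ on $\mathscr P$ are open. They are therefore closed, and so
projective.

Let $N$ be the unipotent radical of $G$. By Borel's fixed-point theorem, $N$
fixes a point in each orbit. Being normalized by $\Gt^\Gamma(k)$, it fixes all
of $\mathscr P$; that is, it lies in every $\Gamma$-stable parabolic subgroup.
By Theorem \ref{thm:BT}, it also lies in the unipotent radical of some
$Q\in\mathscr P$. That radical meets $Q^-$ trivially, so $N$ is trivial.
\end{proof}

Lemma \ref{lem:lift} lets us return from $\Gt_\ad$ to $\Gt$.

\begin{lem}
\label{lem:lift}
Suppose that $(\Gt_\ad)^\Gamma$ is smooth, with reductive identity component
$G'$. Then $G\to G'$ is surjective, $G$ is reductive, and
$(\Gt^\Gamma)^\circ=(Z(\Gt)^\Gamma)^\circ\cdot G$.
\end{lem}

\begin{proof}
Each cocharacter of $G'$ has a positive multiple that lifts to the derived group
of $\Gt$. The lift is unique, hence $\Gamma$-fixed, hence a cocharacter of $G$.
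Since $G'$ is generated by its tori, which are split, $G\to G'$ is surjective,
and so faithfully flat. Its kernel is of multiplicative type, so $G$ is
reductive.

As $(\Gt^\Gamma)^\circ$ maps into $G'$, it lies in
$(Z(\Gt)\cdot G)\cap\Gt^\Gamma=Z(\Gt)^\Gamma\cdot G$. The identity component of
this group is $(Z(\Gt)^\Gamma)^\circ\cdot G$, because that subgroup is connected
and normal, with \'etale quotient. The opposite containment is clear.
\end{proof}

\begin{rem}
Over an imperfect field, surjectivity needs some hypothesis. Let $p=2$, let
$t\in k$ be a non-square, and let $\Gamma$ be generated by
$\Int\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. As noted in
\cite[\S10.3]{ALS}, the group $(\SL_2^\Gamma)_\sm$ is trivial. But
$\PGL_2^\Gamma$ contains the smooth, one-dimensional group
$(\mathrm R_{k(\sqrt t)/k}\GL_1)/\GL_1$. So \cite[Lemma 4.1.1]{ALS} does not
hold in the generality stated there. The proofs below show that the main
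theorems are unaffected.
\end{rem}

\subsection{Spherical buildings}
\label{subsec:bldg}

Now let $k$ be arbitrary. The next proof condenses the argument of
\cite[\S4.4]{ALS}.

\begin{prop}
\label{prop:bldg}
If $G$ is reductive and $(\Gt_\ks,\Gamma_\ks)$ is completely reducible, then
$\Bld(G)=\Bld(\Gt)\cap\Bld(\Gt_\ka)^{\Gamma(\ka)}$.
\end{prop}

\begin{proof}
We begin with an observation. Let $H$ be a connected, reductive $\ks$-group, $b$
a point of $\Bld(H)$, and $L$ a Levi component of $P_H(b)$. Any ray representing
$b$ is central in some Levi component of $P_H(b)$. Conjugating by
$P_H(b)(\ks)$, we see that $b$ is represented by a ray in
$\bX_*(Z(L))\otimes\R$. This ray is unique, as spheres inject into $\Bld(H)$.
Suppose that a group $\Sigma$ of possibly semilinear automorphisms of $H$ fixes
$b$, preserves $L$, and acts on $\bX_*(Z(L))$ through a finite quotient. Then
$\Sigma$ preserves the ray, and so fixes it pointwise. Thus the ray lies in
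$\bX_*(Z(L))^\Sigma\otimes\R$.

The containment $\subseteq$ is clear, so let $b$ belong to the right-hand side.
Then $\Gamma(\ks)$ preserves $P_{\Gt_\ks}(b)$, and hence one of its Levi
components. By rigidity of tori, the observation applies with $H=\Gt_\ks$ and
$\Sigma=\Gamma(\ks)$. It shows that $b\in\Bld(G_\ks)$.

Since $b$ lies in $\Bld(\Gt)$, it is fixed by $\Gal(\ks/k)$. Thus
$P_{G_\ks}(b)$ descends to a parabolic subgroup of $G$, which has a Levi
component over $k$. The observation, with $H=G_\ks$ and $\Sigma=\Gal(\ks/k)$,
shows that $b$ comes from a split $k$-torus in $G$. So $b\in\Bld(G)$.
\end{proof}

\section{Quasisemisimplicity and smoothability}
\label{sec:quass}

The computation in Proposition \ref{prop:cell} goes back to the proof of
\cite[Theorem 8.2]{Ste}. For pinned actions, it is carried out
scheme-theoretically in \cite{ALRR}.

\begin{prop}
\label{prop:cell}
Suppose that $k=\ks$ and that $(\Gt,\Gamma)$ is quasisemisimple.
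\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim G=\dim\Gt^\Gamma$.
\item If $(\Gt_\ad)^\Gamma$ is not smooth, then $p=2$, the datum $(\Gt,\Gamma)$
is exceptional, and some element of $\Gamma(k)$ interchanges two adjacent nodes
of the Dynkin diagram of $\Gt$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(B,T)$ be a $\Gamma$-stable Borel--torus pair, and put
$S=(T^\Gamma)_\sm^\circ$. The group $\Gamma(k)$ acts on $\bX^*(T)$ through a
finite quotient, so $\dim S=\dim T^\Gamma$, and restriction identifies
$(\bX^*(T)\otimes\R)^{\Gamma(k)}$ with $\bX^*(S)\otimes\R$. By Lemma
\ref{lem:cochar}, there is a cocharacter $\delta$ of $S$ with $B=P_\Gt(\delta)$
and $T=C_\Gt(\delta)$. Hence $C_\Gt(S)=T$, the torus $S$ is maximal in $G$, and
no root of $T$ is trivial on $S$.

For each ray $r$ in $\bX^*(S)\otimes\R$ through the restriction of a root, let
$\Phi_r$ be the set of roots whose restrictions lie on $r$, and $S_r$ the
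largest subtorus of $S$ on which they vanish. The sign of $\delta$ is constant
on $\Phi_r$, so $\Phi_r$ is a $\Gamma$-stable positive system for the Levi
subgroup $C_\Gt(S_r)$. Write $\Delta_r$ for its simple roots, and $U_r$ for the
corresponding unipotent group. Grouping the root subgroups by rays gives a
$\Gamma$-equivariant decomposition of the big cell of $\Gt$. Thus multiplication
is an open immersion
\begin{equation}
\label{eq:cell}
\prod_{\langle r,\delta\rangle<0}U_r^\Gamma\ \times\ T^\Gamma\ \times
\prod_{\langle r,\delta\rangle>0}U_r^\Gamma\longrightarrow\Gt^\Gamma .
\end{equation}

We compute $U_r^\Gamma$. The sums of the $\Gamma(k)$-orbits in $\Delta_r$ are
linearly independent and $\Gamma(k)$-fixed, and all restrict into $r$. So there
is only one orbit. The Dynkin diagram of $\Delta_r$ is a forest, so some node,
and hence every node, has at most one neighbor. If there are edges, then an
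element taking a node to its neighbor interchanges the two. Thus the components
of the diagram are permuted transitively, and are all of type $\mathsf A_1$ or
all of type $\mathsf A_2$. By Remark \ref{rem:factors}(a), we have an
$S$-equivariant isomorphism $U_r^\Gamma\cong V^\Sigma$, where $V$ is the direct
factor of $U_r$ belonging to one component and $\Sigma$ is its stabilizer in
$\Gamma(k)$.

In type $\mathsf A_1$, the group $\Sigma$ acts on $V\cong\Ga$ by scalars, so
$V^\Sigma$ is trivial or $\Ga$.

In type $\mathsf A_2$, let $\alpha,\beta$ be the simple roots. Let $\Sigma'$ be
the index-$2$ subgroup of $\Sigma$ that fixes them, and choose
$\sigma\in\Sigma\smallsetminus\Sigma'$. Choose a parametrization $x_\alpha$ of
the $\alpha$-root group, put $x_\beta=\sigma\circ x_\alpha$, and parametrize the
$(\alpha+\beta)$-root group by the map $z$ such that
\[
x_\beta(t)x_\alpha(s)=x_\alpha(s)x_\beta(t)z(st).
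\]
The group $\Sigma'$ acts on each root group by scalars. As it is normalized by
$\sigma$, it acts trivially on both simple root groups or on neither. In the
latter case, $V^\Sigma=z(\Ga)^\Sigma$ is trivial or $\Ga$. In the former,
$\Sigma'$ acts trivially on $V$, so $\sigma$ interchanges $x_\alpha$ and
$x_\beta$, and therefore inverts $z$. Then
\[
\sigma\bigl(x_\alpha(s)x_\beta(t)z(c)\bigr)=x_\alpha(t)x_\beta(s)z(st-c),
\]
so $V^\Sigma$ is defined by $s=t$ and $s^2=2c$. If $p\ne2$, this is an affine
line. If $p=2$, it is non-reduced, with reduced subscheme $z(\Ga)$; we then call
$r$ \emph{bad}.

In all cases, each factor in \eqref{eq:cell} has a smooth, connected subgroup of
the same dimension. These subgroups lie in $G$, which proves (a).

The analogue of \eqref{eq:cell} for $\Gt_\ad$ has the same unipotent factors.
Its middle factor is a torus, since $\Gamma(k)$ permutes the simple roots, which
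form a basis of $\bX^*(T/Z(\Gt))$. So, if $(\Gt_\ad)^\Gamma$ is not smooth, then
$p=2$ and some $r$ is bad. Let $a$ be the common restriction of $\alpha$ and
$\beta$ to $S$. The equations above show that $a$ is a weight on
$\Lie(\Gt^\Gamma)$ and $2a$ is a weight on $\Lie(G)$. Thus the datum is
exceptional. Finally, for a generic cocharacter $\mu$ of $S_r$, the union of
$\Phi_r$ with the set of roots that are positive on $\mu$ is a $\Gamma$-stable
positive system for $\Gt$. In it, $\alpha$ and $\beta$ are adjacent simple
roots, and $\sigma$ interchanges them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
By Lemma \ref{lem:bruhat}, the datum is completely reducible over both $\ks$ and
$\ka$. Parts (0)--(2) may be checked over $\ks$. Proposition
\ref{prop:cell}(a) and \eqref{eq:smoothable} give (0), and show that
$G_\ka=((\Gt^\Gamma)_\ka)_\sm^\circ$. So Proposition \ref{prop:reductive} gives
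(2). Under the hypothesis of (1), the group $(\Gt_\ad)^\Gamma$ is smooth by
Proposition \ref{prop:cell}(b), and its identity component is reductive by (2)
for $\Gt_\ad$. So Lemma \ref{lem:lift} gives (1). Finally, Proposition
\ref{prop:bldg}, over the original field, gives (3).
\end{proof}

\section{Outer automorphisms of special linear groups}
\label{sec:sl}

In this section, $k$ is separably closed and $p=2$. We treat the one case of
Theorem \ref{thm:two} that needs a computation. The use of the subspace $K$
below, and the shape of the answer, come from \cite[\S8]{ALS}.

\begin{lem}
\label{lem:isom}
Let $b$ be a nondegenerate, symmetric bilinear form on a finite-dimensional
space $W$. There is an orthogonal decomposition $W=X\oplus W_0\oplus W_1$, with
$b$ alternating on $X$, such that $\Isom(W,b)_\sm=\Sp(X)\ltimes N$. Here
$\Sp(X)$ acts trivially on $W_0\oplus W_1$, and $N$ is a split unipotent group
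that is trivial only if $W_1=0$.
\end{lem}

\begin{proof}
The map $q(w)=b(w,w)$ is additive, so its zero set $K$ is a subspace. Put
$R=K\cap K^\perp$, and write $K=R\oplus X$ and $K^\perp=R\oplus W_0$. Then $X$
and $W_0$ are nondegenerate and mutually orthogonal. The space
$W_1=(X\oplus W_0)^\perp$ contains the totally isotropic space $R$ and has
dimension $2\dim R$. Write $W_1=R\oplus Y$, so that $b$ pairs $R$ perfectly with
$Y$.

Let $g\in\Isom(W,b)(k)$. Since $q(gw-w)=q(gw)-q(w)=0$, we have
$(g-1)W\subseteq K$. Hence, for $v\in K^\perp$, we have
$b(gv-v,gw)=b(v,w-gw)=0$ for all $w$, so $gv=v$. Also, $g$ induces a symplectic
automorphism of $K/R\cong X$. Thus $\Isom(W,b)$ has the same $k$-points as
$\Sp(X)\ltimes N$, where $N$ is the group scheme of isometries acting trivially
on $K^\perp$, $K/R$, and $W/K$. It remains to describe $N$.

A linear map that is trivial on those three spaces is given by
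$x\mapsto x+e(x)$ on $X$ and $y\mapsto y+f(y)+h(y)$ on $Y$, for linear maps
$e\colon X\to R$, $f\colon Y\to X$, and $h\colon Y\to R$. Over any $k$-algebra,
it is an isometry exactly when
\[
b(ex,y)=b(x,fy)\quad\text{and}\quad b(hy,y')+b(hy',y)=b(fy,fy')
\]
for all $x$, $y$, and $y'$. The first equation determines $e$ from $f$. Identify
$h$ with the bilinear form $b(hy,y')$ on $Y$. The right side of the second
equation is alternating, so its strictly upper triangular part, in a fixed basis
of $Y$, is a solution. Thus $f$ defines a homomorphism from $N$ to the vector
group $\Hom(Y,X)$ that has a section as a map of schemes, and whose kernel is
the vector group of symmetric forms on $Y$. So $N$ is split unipotent, in
particular smooth and connected, and is nontrivial if $Y\ne0$.
\end{proof}

\begin{prop}
\label{prop:sl}
Suppose that $\Gt=\SL(V)$, that $(\Gt_\ka,\Gamma_\ka)$ is quasisemisimple, and
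that some $\sigma\in\Gamma(k)$ acts by a non-inner automorphism. Then $G$ has a
split unipotent, normal subgroup with reductive quotient. If $G$ is reductive
and centralizes no nontrivial, connected, semisimple subgroup of $\Gt$, then
$(\Gt,\Gamma)$ is quasisemisimple.
\end{prop}

\begin{proof}
Let $D$ be the group of those $d\in\GL(V)(k)$ for which $\Int(d)$ is the action
of an element of $\Gamma(k)$. Over $\ka$, it normalizes a Borel--torus pair, so
lies in a torus. As $k=\ks$, the space $V$ is the sum of its $D$-weight spaces
$V_\chi$. The centralizer of $D$ in $\GL(V)$ is $M=\prod\GL(V_\chi)$.

There is a nondegenerate bilinear form $b$ on $V$ such that
$b(\sigma(g)v,gw)=b(v,w)$, and this formula extends $\sigma$ to $\GL(V)$. If $J$
is the Gram matrix of $b$, then $\sigma^2=\Int(J^{-\mathsf T}J)$. Thus $\sigma$
preserves $D$, and $J^{-\mathsf T}J\in D$, so $\sigma^2$ is trivial on $M$. Now
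$\Gt^\Gamma=M^\sigma\cap\SL(V)$. Every $k$-point of $M^\sigma$ is an isometry of
$b$, so its determinant has square $1$, and hence equals $1$. Therefore
$G=(M^\sigma)_\sm^\circ$.

We have $b(V_{\chi'},V_\chi)=0$ unless $\chi'\circ\sigma=\chi^{-1}$. This
condition defines an involution $\chi\mapsto\chi'$ of the set of weights, and
$\sigma$ carries $\GL(V_\chi)$ to $\GL(V_{\chi'})$. A pair $\chi\ne\chi'$
contributes to $M^\sigma$ a factor $\GL(V_\chi)$, acting on $V_{\chi'}$ by the
dual representation. A weight $\chi=\chi'$ contributes $\Isom(V_\chi,b)$. In
that case, since $\sigma^2$ is trivial on $\GL(V_\chi)$, the restriction of $b$
to $V_\chi$ is $c$ times its transpose for some scalar $c$. Then $c^2=1$, so the
restriction is symmetric. The first assertion now follows from Lemma
\ref{lem:isom}.

If $G$ is reductive, then all the groups $N$ and spaces $W_1$ provided by that
lemma are trivial. So $G=\prod\GL(V_\chi)\times\prod\Sp(X_\chi)$, acting in the
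natural way on
\[
V=\bigoplus(V_\chi\oplus V_\chi^*)\ \oplus\ \bigoplus X_\chi\ \oplus\ V_0,
\]
and trivially on $V_0$. Since $G$ centralizes $\SL(V_0)$, the last hypothesis
gives $\dim V_0\le1$. The weights on $V$ of a maximal torus in $G$ then have
multiplicity one, so a generic cocharacter of that torus is regular in $\Gt$.
Apply Lemma \ref{lem:cochar}.
\end{proof}

\section{Proof of Theorem \ref{thm:two}}
\label{sec:two}

Put $H=((\Gt^\Gamma)_\ka)_\sm^\circ$. We first reduce to $k=\ks$. A subgroup of
$G_\ks$ as in (1) is unique, so descends to $k$; and a smooth, connected,
unipotent group that splits over $\ks$ is split \cite[Theorem B.3.4]{CGP}. Since
$G$ contains a torus that is maximal over $\ka$ \cite[Theorem 18.2]{Bor},
condition (d) says that $G_\ka$ and $H$ have the same rank. So none of the
statements changes on passing to $\ks$, and we assume that $k=\ks$.

\begin{proof}[Proof that \textup{(a)}, \textup{(b)}, \textup{(d)}, and
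\textup{(e)} are equivalent and imply \textup{(c)}]
Theorem \ref{thm:one}(0) shows that (a) implies (b), and \eqref{eq:smoothable}
that (b) implies (d). By Lemma \ref{lem:cochar} over $\ka$, some, and hence
every, maximal torus in $H$ has a cocharacter that is regular in $\Gt_\ka$. For
a torus as in (d), that cocharacter is defined over $k$. So (d) implies (a), by
the same lemma. Conditions (a) and (e) are equivalent because a Borel subgroup
containing a split maximal torus is defined over $k$. Finally, if (a) holds,
then $G$ is reductive by Theorem \ref{thm:one}(2), and $C_\Gt(G)$ lies in a
torus by Lemma \ref{lem:cochar}. This gives (c).
\end{proof}

\begin{proof}[Proof of \textup{(1)}, and that \textup{(c)} implies \textup{(a)}]
Take the components $\Gt_i$ of $\Gt_\simc$ and their stabilizers $\Gamma_i$ as
in Remark \ref{rem:factors}(b). Write $G_i$ and $G_i'$ for the largest smooth,
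connected groups of $\Gamma_i$-fixed points in $\Gt_i$ and $(\Gt_i)_\ad$. We
claim that
\begin{enumerate}[label=(\roman*)]
\item $G_i\to G_i'$ is surjective;
\item $G_i$ has a split unipotent, normal subgroup with reductive quotient;
\item if $G_i$ is reductive and centralizes no nontrivial, connected, semisimple
subgroup of $\Gt_i$, then $(\Gt_i,\Gamma_i)$ is quasisemisimple.
\end{enumerate}

Suppose first that $((\Gt_i)_\ad)^{\Gamma_i}$ is smooth. Since (b) implies (a),
the action of $\Gamma_i$ on $(\Gt_i)_\ad$, and hence on $\Gt_i$, is
quasisemisimple. The claims follow from Theorem \ref{thm:one}(2) and Lemma
\ref{lem:lift}.

Otherwise, Proposition \ref{prop:cell}(b), applied over $\ka$, shows that $p=2$
and that some element of $\Gamma_i(\ka)$ interchanges two adjacent nodes of the
Dynkin diagram. So does a $k$-point in the same component of $\Gamma_i$. The
only connected diagrams with such an automorphism are the $\mathsf A_{2n}$, so
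$\Gt_i\cong\SL_{2n+1}$, and Proposition \ref{prop:sl} gives (ii) and (iii). The
center $\mu_{2n+1}$ is \'etale, so the identity component $F$ of the preimage of
$G_i'$ in $\Gt_i$ is smooth, and it maps onto $G_i'$. For
$\gamma\in\Gamma_i(k)$, the map $g\mapsto g^{-1}\gamma(g)$ from $F$ to
$\mu_{2n+1}$ is trivial, by connectedness. So $F\subseteq G_i$, which gives (i).

Identify $\prod G_i$ with $((\Gt_\simc)^\Gamma)_\sm^\circ$, and let $Z_0$ be the
maximal torus in $Z(\Gt)^\Gamma$. The natural homomorphism
$Z_0\times\prod G_i\to G$ has finite kernel. The kernel of $G\to\prod G_i'$ lies
in $Z(\Gt)^\Gamma$, so (i) gives $\dim G\le\dim Z_0+\sum\dim G_i$. Thus
$Z_0\times\prod G_i\to G$ is an isogeny, and (1) follows from (ii).

If (c) holds, then each $G_i$ is reductive. A connected, semisimple subgroup of
$\Gt_i$ centralized by $G_i$ maps with finite kernel into the
multiplicative-type group $C_\Gt(G)$, so is trivial. Now (iii) and Remark
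\ref{rem:factors}(b) give (a).
\end{proof}

\section{Proof of Theorem \ref{thm:three}}
\label{sec:three}

\subsection{Checking smoothness one element at a time}

In this subsection, $k$ is algebraically closed, and $\Gamma$ is any smooth
$k$-group such that
\begin{equation}
\label{eq:star}
\text{$\Gamma^\circ$ is a torus, and $\pi_0(\Gamma)$ has a cyclic subgroup of
index prime to $p$.}
\end{equation}

For finite $\Gamma$, Lemma \ref{lem:affine} is the familiar fact that the first
local cohomology group, in the sense of \cite{DZ}, vanishes when the Sylow
$p$-subgroups are cyclic.

\begin{lem}
\label{lem:affine}
Let $V$ be a finite-dimensional representation of $\Gamma$, and $E$ an affine
space under $V$. Suppose that $\Gamma(k)$ acts on $E$, with
$\gamma(e+v)=\gamma e+\gamma v$. If each element of $\Gamma(k)$ fixes a point of
$E$, then some point is fixed by all of $\Gamma(k)$.
\end{lem}

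\begin{proof}
Let $V'$ be the sum of the weight spaces for the nontrivial characters of
$\Gamma^\circ$. It is $\Gamma$-stable. An element of $\Gamma^\circ(k)$ acts on
$E/V'$ by a translation with a fixed point, hence trivially. So $\pi_0(\Gamma)$
acts on $E/V'$. A generator of the cyclic subgroup in \eqref{eq:star} fixes a
point there. The orbit of that point has cardinality prime to $p$, so has a
barycenter, which is fixed by $\Gamma(k)$.

Let $E'\subseteq E$ be the fiber over the barycenter. Choose
$t\in\Gamma^\circ(k)$ such that $t-1$ is invertible on $V'$. Then $t$ has a
unique fixed point $e$ in $E'$. Since $\Gamma^\circ$ is commutative, $e$ is the
unique fixed point of $\Gamma^\circ(k)$ in $E'$. Since $\Gamma^\circ$ is normal,
$\Gamma(k)$ fixes $e$.
\end{proof}

Proposition \ref{prop:local-global} is a variant of the smoothness of fixed
points of linearly reductive groups \cite[Proposition A.8.10(2)]{CGP}.

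\begin{prop}
\label{prop:local-global}
Let $Y\to X$ be a morphism of affine $k$-schemes of finite type, and let
$\Gamma$ act on $Y$ over $X$. If $Y^\gamma\to X$ is smooth for every
$\gamma\in\Gamma(k)$, then $Y^\Gamma\to X$ is smooth.
\end{prop}

\begin{proof}
Taking $\gamma=1$ shows that $Y\to X$ is smooth. Let $R$, $I$, and $x$ be as in
Theorem \ref{thm:inf}, and let $y\in Y^\Gamma(R/I)$ lie over $x$. The lifts of
$y$ to $Y(R)$ over $x$ form an affine space $E$ under $V\otimes I$, where $V$ is
the tangent space to the fiber at a $\Gamma$-fixed $k$-point. Thus $V\otimes I$
is a representation of $\Gamma$, and $\Gamma(k)$ acts compatibly on $E$. Each
$\gamma\in\Gamma(k)$ fixes a point of $E$, because $Y^\gamma\to X$ is smooth. By
Lemma \ref{lem:affine}, there is a common fixed point. It is a lift of $y$ to
$Y^\Gamma(R)$.
\end{proof}

\subsection{Simple, adjoint groups}

We return to our reductive datum $(\Gt,\Gamma)$.

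\begin{prop}
\label{prop:key}
Suppose that $k=\ks$, that $\Gt$ is simple and adjoint, and that the hypothesis
of Theorem \ref{thm:three} holds. Then $\Gt^\Gamma$ is smooth, and
$(\Gt,\Gamma)$ is completely reducible.
\end{prop}

\begin{proof}
Let $A$ be the automorphism group of $\Gt$, so that $A^\circ=\Gt$. Replace
$\Gamma$ by its image in $A$.

We check that $\Gamma_\ka$ satisfies \eqref{eq:star}. An element of $\Gt(\ka)$
that normalizes a Borel--torus pair lies in its torus. So all elements of
$(\Gamma\cap\Gt)(\ka)$ are semisimple. It follows that $\Gamma^\circ$ is a torus
\cite[Corollary 11.5]{Bor}, and that the kernel of $\pi_0(\Gamma)\to\pi_0(A)$
has order prime to $p$. Thus, if $p>1$, a Sylow $p$-subgroup of $\pi_0(\Gamma)$
embeds in $\pi_0(A)$. That group is trivial, of order $2$, or the symmetric
group on three letters, so the Sylow subgroup is cyclic.

Proposition \ref{prop:local-global}, with $Y=\Gt_\ka$ and $X$ a point, now shows
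that $\Gt^\Gamma$ is smooth.

Let $P$ be a $\Gamma$-stable parabolic subgroup, with unipotent radical $U$.
Choose any Levi component $L$, and let $\lambda$ be as in Lemma
\ref{lem:cochar}. For $\gamma\in\Gamma(k)$, there is some $u\in U(k)$ such that
$u^{-1}\gamma$ preserves $L$ as well as $P$, and so centralizes $\lambda$. Hence
\[
\Gamma\subseteq P_A(\lambda)=U\rtimes C_A(\lambda).
\]
With the notation of \eqref{eq:gt}, let $\Gamma$ act on $Y=U\times\Aff^1$, over
$\Aff^1$, by
\[
\gamma\cdot(v,t)=(\gamma_t\,v\,\gamma_0^{-1},\ t).
\]
The first coordinate does lie in $U$, since $\gamma_t$ and $\gamma_0$ have the
same projection to $C_A(\lambda)$.

Work for a moment over $\ka$, and fix $\gamma\in\Gamma(\ka)$. By Lemma
\ref{lem:bruhat}, it preserves $uLu^{-1}$ for some $u\in U(\ka)$. Then
$u^{-1}\gamma u$ centralizes $\lambda$, so equals
$(u^{-1}\gamma u)_0=\gamma_0$. It follows that
$\gamma_t=u_t\gamma_0u_t^{-1}$, and so $(v,t)\mapsto(u_t^{-1}v,t)$ is an
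isomorphism
\[
Y^\gamma\xrightarrow{\ \sim\ }U^{\gamma_0}\times\Aff^1
\]
over $\Aff^1$. The group $\Gt^{\gamma_0}=u^{-1}\Gt^\gamma u$ is smooth by
hypothesis, and contains the image of $\lambda$. So
$U^{\gamma_0}=U_{\Gt^{\gamma_0}}(\lambda)$ is smooth. Thus $Y^\gamma\to\Aff^1$
is smooth.

By Proposition \ref{prop:local-global}, the morphism $Y^\Gamma\to\Aff^1$ is
smooth over $\ka$, hence over $k$. In particular, it is open. As $Y^\Gamma$
contains $(1,0)$, its open subscheme $t\ne0$ is nonempty and smooth, so has a
$k$-point $(v,t)$. For every $\gamma\in\Gamma(k)$, we then have
$\lambda(t)\gamma\lambda(t)^{-1}=v\gamma_0v^{-1}$. That is,
\[
\gamma=g\gamma_0g^{-1},\qquad\text{where } g=\lambda(t)^{-1}v\in P(k).
\]
Each $\gamma_0$ centralizes $\lambda$, so preserves $L$. Therefore $gLg^{-1}$ is
a $\Gamma$-stable Levi component of $P$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
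Suppose first that $k=\ks$. Take the components $\Gt_i$ of $\Gt_\ad$ and their
stabilizers $\Gamma_i$ as in Remark \ref{rem:factors}(b). An element
$\gamma\in\Gamma_i(\ka)$ is quasisemisimple on $(\Gt_i)_\ka$, and its
fixed-point group there is a direct factor of its fixed-point group on
$(\Gt_\ad)_\ka$, so is smooth. Thus Proposition \ref{prop:key} applies to each
$(\Gt_i,\Gamma_i)$. By Remark \ref{rem:factors}, the group $(\Gt_\ad)^\Gamma$ is
smooth, and both $(\Gt,\Gamma)$ and $(\Gt_\ad,\Gamma)$ are completely reducible.

Now let $k$ be arbitrary. These conclusions hold over $\ks$ and over $\ka$. By
Proposition \ref{prop:reductive} over $\ka$, the smooth group
$((\Gt_\ad)^\Gamma)^\circ$ is reductive. Lemma \ref{lem:lift} gives (1) and (2)
over $\ks$, hence over $k$. Proposition \ref{prop:bldg} gives (3).
\end{proof}

\begin{thebibliography}{BMR16}

\bibitem[ALRR]{ALRR}
P.~N. Achar, J.~Louren\c co, T.~Richarz, and S.~Riche,
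\emph{Fixed points under pinning-preserving automorphisms of reductive group
schemes}, arXiv:2212.10182.

\bibitem[AL]{AL}
J.~D. Adler and J.~M. Lansky,
\emph{Lifting representations of finite reductive groups I: Semisimple conjugacy
classes}, Canad. J. Math. \textbf{66} (2014).

\bibitem[ALS]{ALS}
J.~D. Adler, J.~M. Lansky, and L.~Spice,
\emph{On smooth-group actions on reductive groups and spherical buildings},
with an appendix by S.~Cotner, J.~M. Lansky, and L.~Spice, arXiv:2503.00183.

\bibitem[BMR05]{BMR05}
M.~Bate, B.~Martin, and G.~R\"ohrle,
\emph{A geometric approach to complete reducibility},
Invent. Math. \textbf{161} (2005).

\bibitem[BMR16]{BMR16}
M.~Bate, B.~Martin, and G.~R\"ohrle,
\emph{On a question of K\"ulshammer for representations of finite groups in
reductive groups}, Israel J. Math. \textbf{214} (2016).

\bibitem[Bor]{Bor}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

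\bibitem[BT]{BT}
A.~Borel and J.~Tits,
\emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes
r\'eductifs. I}, Invent. Math. \textbf{12} (1971).

\bibitem[CGP]{CGP}
B.~Conrad, O.~Gabber, and G.~Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[CLT]{CLT}
C.~W. Curtis, G.~I. Lehrer, and J.~Tits,
\emph{Spherical buildings and the character of the Steinberg representation},
Invent. Math. \textbf{58} (1980).

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck,
\emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\bibitem[DZ]{DZ}
R.~Dvornicich and U.~Zannier,
\emph{Local-global divisibility of rational points in some commutative algebraic
groups}, Bull. Soc. Math. France \textbf{129} (2001).

\bibitem[EGA]{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES \textbf{32} (1967).

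\bibitem[Hum]{Hum}
J.~E. Humphreys, \emph{Linear algebraic groups}, Springer, 1975.

\bibitem[LM]{LM}
D.~Lond and B.~Martin,
\emph{On a question of K\"ulshammer for homomorphisms of algebraic groups},
arXiv:1610.09665.

\bibitem[PY]{PY}
G.~Prasad and J.-K. Yu,
\emph{On finite group actions on reductive groups and buildings},
Invent. Math. \textbf{147} (2002).

\bibitem[Ric]{Ric}
R.~W. Richardson, \emph{On orbits of algebraic groups and Lie groups},
Bull. Austral. Math. Soc. \textbf{25} (1982).

\bibitem[Ser]{Ser}
J.-P. Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki,
Exp.~932, Ast\'erisque \textbf{299} (2005).

\bibitem[Slo]{Slo}
P.~Slodowy,
\emph{Two notes on a finiteness problem in the representation theory of finite
groups}, in: Algebraic groups and Lie groups, Austral. Math. Soc. Lect. Ser. 9,
Cambridge University Press, 1997.

\bibitem[Ste]{Ste}
R.~Steinberg, \emph{Endomorphisms of linear algebraic groups},
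Mem. Amer. Math. Soc. \textbf{80} (1968).

\bibitem[Wei]{Wei}
A.~Weil, \emph{Remarks on the cohomology of groups},
Ann. of Math. (2) \textbf{80} (1964).

\end{thebibliography}

\end{document}
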